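# The Signed BAR Conjecture in the Completely-$\mathcal S$ Class: A Liouville Criterion and a $P$-Matrix Obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Harrison conjectured that the basic adjoint relationship (BAR) of a reflected Brownian motion has no sign-changing integrable solution. Dai and Dieker asked the same question for finite signed measures, and Lu and Zhu recently proved uniqueness for $M$-matrix reflection. We give a necessary and sufficient condition for each form of the conjecture, in every dimension and for every completely-$\mathcal S$ reflection matrix, assuming only that a stationary distribution exists. Uniqueness among densities holds exactly when no corner of the orthant carries a nonconstant harmonic function with growth exponent below one. Uniqueness among measures holds exactly when, in addition, all principal reflection blocks are nonsingular.

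Both conjectures are therefore true in dimension two, and in all dimensions for $H$-matrix and symmetric positive definite reflection. Both are false in dimension three, even for a $P$-matrix. For one fixed reflection matrix and drift, the answer changes with the covariance matrix.

## 1. Introduction

A semimartingale reflected Brownian motion (SRBM) in $E=\mathbb R_+^d$ is determined by a covariance matrix $\Sigma$, a drift $\mu$ and a reflection matrix $R$. It exists precisely when $R$ is completely-$\mathcal S$ [20]. Its stationary distribution is seldom explicit, and is usually studied through the basic adjoint relationship
$$\int_E Lf\,d\pi+\sum_{i=1}^d\int_{F_i}D_if\,d\nu_i=0,\qquad f\in C_b^2(E).\tag{1.1}$$
Here $L$ generates the free motion and $D_i$ differentiates along the direction of reflection on the face $F_i$. Linear numerical methods for (1.1) do not enforce positivity, which raises the following question:

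*Is every signed solution of (1.1) a multiple of the stationary one?*

Dai and Harrison [4, 5] conjectured a positive answer for solutions given by integrable densities. Dai and Dieker [3] posed the problem for finite signed measures. We characterize the data for which each statement is true.

### Related work

**Positive and signed solutions.** The BAR goes back to Harrison and Williams [12]. Its positive solutions are known to be stationary; see [3, 13].

The closest work to ours is that of Lu and Zhu [17]. They prove signed uniqueness for stable data with a nonsingular $M$-matrix $R$, using pathwise differentiability of the SRBM. They also show that, under exponential ergodicity, a singular proper principal block of $R$ destroys uniqueness. Their counterexamples put boundary mass on intersections of faces, so they do not decide the conjecture for densities. Matrices with nonsingular principal blocks that are not $M$-matrices are covered by neither result.

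Theorem 2.1 below contains their uniqueness theorem and this failure result. We use two ideas from [17]: the reduction to a resolvent identity, and the boundary gauge attached to a singular block.

**Corners.** The homogeneous harmonic functions of a wedge were used by Varadhan and Williams [21]. Compact operators built from hitting distributions of spheres appear in Kwon and Williams [16] and Taylor and Williams [20]. That a corner spectrum governs regularity is the principle of Kondrat'ev's theory [15]. Our $P$-matrix example belongs to the cyclic family of Bernard and El Kharroubi [1]; see also [2].

### Technical Overview

As in [17], uniqueness follows once the resolvent can be inserted into (1.1). In our generality the resolvent is only known to be Hölder continuous, and there is no Skorokhod map to differentiate. We work instead with functions satisfying $\|P_tu-u\|_\infty=O(\sqrt t)$. This class is preserved by cutoffs, by changes of drift, and by integration along a boundary stratum. The problem thus reduces to the vertex of a lower-dimensional orthant.

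At the vertex, halving the scale acts on harmonic functions as a compact operator $T$, and linear growth corresponds to eigenvalues of modulus $1/2$. If there is no larger eigenvalue, finiteness of the BAR measures forces the error in (1.1) to vanish. A larger eigenvalue gives a functional that kills all smooth functions but not all resolvents. The Hahn–Banach theorem turns this functional into a new solution of the BAR.

### Organization of the Paper

Section 2 states the results. Section 3 develops the regularity theory and the operator $T$. Section 4 proves the resolvent identity, and Section 5 deduces uniqueness. Section 6 constructs sign-changing solutions. Section 7 decides the criterion in the cases announced above.

## 2. Setting, main theorem, and reduction to the resolvent identity

### 2.1. Notation and standing conventions

Put $J=\{1,\dots,d\}$, $F_i=\{x\in E:x_i=0\}$ and $N=\bigcup_{i\ne j}F_i\cap F_j$. For nonempty $A\subset J$, the stratum $S_A$ consists of the points of $E$ whose zero coordinates are exactly those in $A$. We write $x=(z,y)$ with $z=x_A\in E_A:=\mathbb R_+^A$ and $y=x_{A^c}$. If $A=J$, functions of $y$ are scalars.

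Let $\rho(x)=\min(1,x_1,\dots,x_d)$, and let $B(x,r)$ be the intersection of $E$ with the closed ball of centre $x$ and radius $r$. Constants $C$ may depend on the data and change from line to line.

Throughout, $\Sigma$ is positive definite and $R$ is completely-$\mathcal S$: each principal block $R_{AA}$ maps some positive vector to a positive vector. With $Q=\Sigma/2$ and $R_i$ the $i$th column of $R$, set
$$Lf=Q:D^2f+\mu\cdot\nabla f,\qquad D_if=R_i\cdot\nabla f.$$

### 2.2. SRBM, BAR tuples, and corner processes

The SRBM is $Z=x+X+RY\in E$. Here $X$ is a Brownian motion from $0$ with covariance $\Sigma$ and drift $\mu$. Each $Y_i$ is continuous and nondecreasing, starts from $0$, and increases only when $Z_i=0$. Write $P_t$ for the semigroup and $G_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt$. We use five known facts.

**(F1)** [20] The pair $(Z,Y)$ exists and is unique in law, $Z$ is strong Markov, and $P_t$ preserves $C_b(E)$. As usual, uniqueness extends to stopped processes and justifies Brownian scaling and Girsanov changes of drift.

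**(F2)** [1, 6] On any time interval, the oscillations of $Z$ and $Y$ are at most $C(R)$ times that of $X$. Hence
$$\mathbb E_x\Big[\sup_{r\le t}|Z_r-x|+|Y_t|\Big]\le C\sqrt t,\qquad t\le1,\tag{2.1}$$
and $(P_t)$ is a strongly continuous semigroup on $C_0(E)$.

**(F3)** [19] Almost surely, $\int\mathbf 1_N(Z)\,dY_i=0$ for every $i$.

**(F4)** [8, Theorem 2.6] A fluid path is a solution of the same equations with $X_t=\mu t$. If all fluid paths tend to $0$, the SRBM has a stationary distribution.

**(F5)** [10, Section 6.7] Consider a constant-coefficient elliptic equation in a half-ball, with a homogeneous constant-coefficient oblique condition on the flat boundary. The Schauder estimates and interpolation bound every derivative of a smooth solution on a smaller half-ball by its $L^1$ norm and norms of the right-hand side.

A *BAR tuple* $(\pi,\nu)$ consists of finite signed measures $\pi$ on $E$ and $\nu_i$ on $F_i$ satisfying (1.1). By a cutoff argument it suffices to check (1.1) on $C_c^2(E)$. It is a *density tuple* if $\pi$ and the $\nu_i$ are absolutely continuous with respect to Lebesgue and surface measure respectively. It *does not charge $N$* if $|\nu_i|(N)=0$ for all $i$.

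If $\pi_0$ is a stationary distribution, put $\nu_i^0(g)=\mathbb E_{\pi_0}\int_0^1g(Z)\,dY_i$. By Itô's formula, (2.1) and (F3), $(\pi_0,\nu^0)$ is a BAR tuple that does not charge $N$.

The *corner process* $Z^A$ is the SRBM in $E_A$ with covariance $\Sigma_{AA}$, zero drift and reflection matrix $R_{AA}$. A continuous function $u$ on a relatively open set $U\subset E_A$ is *harmonic* if $u(Z^A)$, stopped on leaving any relatively compact open subset of $U$, is a martingale from every starting point. This is a local property. Our criterion is the following Liouville property.

**(L$_A$)** *Every harmonic function on $E_A$ satisfying $|u(z)|\le C(1+|z|)^s$ for some $s<1$ is constant.*

### 2.3. Main results

**Theorem 2.1 (Liouville criterion).** *Assume that the SRBM has a stationary distribution $\pi_0$.*

1. *Every density tuple is a multiple of $(\pi_0,\nu^0)$ if and only if (L$_A$) holds for every nonempty $A\subset J$.*
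2. *Every BAR tuple is a multiple of $(\pi_0,\nu^0)$ if and only if (L$_A$) holds and $\det R_{AA}\ne0$ for every nonempty $A\subset J$.*

*When either condition fails, there is a tuple of the corresponding kind in which $\pi(E)=1$ and $\pi$ changes sign.*

**Corollary 2.2 (Uniqueness).** *Assume that a stationary distribution exists. Every BAR tuple is a multiple of $(\pi_0,\nu^0)$ in each of the following cases.*

1. *$d\le2$.*
2. *$R$ is an $H$-matrix: after scaling its columns to have unit diagonal, the entrywise absolute value of $R-I$ has spectral radius below one.*
3. *$R$ is symmetric positive definite.*

Case 2 includes all nonsingular $M$-matrices, and imposes no sign condition off the diagonal.

**Corollary 2.3 (Failure for densities).** *If a stationary distribution exists and $R$ has a negative principal minor of order two, there is a sign-changing density tuple. This happens for every $\Sigma$ when*
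$$R=\begin{pmatrix}1&2&2\\1&1&0\\0&1&1\end{pmatrix},\qquad\mu=-\begin{pmatrix}7\\2\\3\end{pmatrix}.\tag{2.2}$$

One might now expect uniqueness exactly for $P$-matrices, whose principal minors are all positive. This is false, and no condition on $(R,\mu)$ alone can replace (L$_A$).

**Theorem 2.4 (Dependence on the covariance).** *Let*
$$R=\begin{pmatrix}1&0&c\\c&1&0\\0&c&1\end{pmatrix},\qquad v=\Big(1,\ 2c,\ 2c^2+\frac1{2c}\Big)^{T},\qquad\mu=-v,\tag{2.3}$$
*with $c$ sufficiently large. Then $R$ is a $P$-matrix, and a stationary distribution exists for every $\Sigma$.*

1. *For $\Sigma=I$ there is a sign-changing density tuple.*
2. *For $\Sigma=I+n^2vv^T$ with $n$ sufficiently large, every BAR tuple is a multiple of the stationary one.*

### 2.4. Reduction to the resolvent identity

The sufficiency part of Theorem 2.1 rests on the next two propositions, proved in Sections 4 and 5.

**Proposition 2.5 (Resolvent insertion).** *Assume (L$_A$) for all $A$. Every BAR tuple that does not charge $N$ satisfies*
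$$\int_E(\lambda G_\lambda h-h)\,d\pi=0,\qquad h\in C_c^\infty(\mathbb R^d),\ \lambda>0.\tag{RI}$$

**Proposition 2.6 (Resolvent identity criterion).** *Assume that $\pi_0$ exists. A BAR tuple that satisfies (RI) and does not charge $N$ is a multiple of $(\pi_0,\nu^0)$.*

## 3. Regularity of the SRBM and the corner spectrum

No recurrence is assumed in this section, so its results also apply to each $Z^A$. For bounded Borel $u$ and $\frac12\le s\le1$, define
$$[u]_s=\sup_{0<t\le1}t^{-s/2}\|P_tu-u\|_\infty,\qquad\mathcal F=\{u\in C_0(E):[u]_1<\infty\}.$$
Thus $\mathcal F$ is a Favard class of the semigroup. It contains $G_\lambda C_0(E)$ and, by (2.1), all compactly supported Lipschitz functions. The corresponding objects for $Z^A$ carry the index $A$.

### 3.1. Minorization and Hölder continuity

**Lemma 3.1.** *For every $M$ there are $c_0,p>0$ such that, for all $x\in E$ and $0<r\le1$,*
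$$P_{r^2}(x,dy)\ge c_0r^{-d}\rho(y/r)^p\,dy\quad\text{on }B(x,Mr).$$
*Consequently the mean exit time from $B(x,r)$ is at most $Cr^2$, from any starting point.*

*Proof.* Scaling replaces $\mu$ by $r\mu$, and the bounds below are uniform in such drifts. So take $r=1$.

Apply Itô's formula to $\psi(Z_i)$, where $\psi''\ge\mathbf 1_{[0,a]}$ and $0\le\psi'\le2a$. By (2.1),
$$\mathbb E_x\int_0^{1/2}\mathbf 1\{Z_i(t)\le a\}\,dt\le Ca.\tag{3.1}$$
Hence there are $a>0$ and $M'$ such that, with probability at least $1/2$, the process visits $\{\rho\ge a\}\cap B(x,M')$ by time $1/2$.

From any point of this set, the free motion killed on $\partial E$ has density at least $c_1\rho(y)^p$ at $y\in B(x,M)$, at all times in $[\frac12,1]$. To see this, chain through the balls with centres $y+2^{-k}\mathbf 1$ and radii $2^{-k-2}$, in times of order $4^{-k}$, until $2^{-k}$ is comparable to $\rho(y)$. There are $O(1+|\log\rho(y)|)$ steps, and each costs a fixed factor. The strong Markov property gives the lower bound.

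In particular, the process leaves $B(x,r)$ within time $r^2$ with probability bounded below. Iteration bounds the mean exit time. ∎

Put $\bar u_\varepsilon=\varepsilon^{-1}\int_0^\varepsilon P_tu\,dt$. For a stopping time $\tau$ of finite mean, Dynkin's formula gives
$$\mathbb E_y\bar u_\varepsilon(Z_\tau)-\bar u_\varepsilon(y)=\varepsilon^{-1}\mathbb E_y\int_0^\tau(P_\varepsilon u-u)(Z_t)\,dt.$$
Taking $\varepsilon=r^2\le1$, we obtain
$$|\mathbb E_yu(Z_\tau)-u(y)|\le[u]_s\,r^s\,(2+r^{-2}\mathbb E_y\tau).\tag{3.2}$$

**Lemma 3.2.** *There is $\gamma\in(0,\frac12)$ with the following property. Let $r\le1$ and let $u$ be bounded and Borel on $B(x,r)$. Suppose that*
$$|\mathbb E_yu(Z_\tau)-u(y)|\le K\sqrt{r'}$$
*whenever $r'\le r$, $y\in B(x,r')$, and $\tau$ is at most the exit time from $B(x,r')$. Then*
$$\operatorname{osc}_{B(x,\theta r)}u\le C\theta^\gamma\big(\operatorname{osc}_{B(x,r)}u+K\big),\qquad0<\theta\le1.$$

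*Proof.* Let $y,y'\in B(x,\delta r')$. By Lemma 3.1, the laws of $Z$ at time $(\delta r')^2$ from $y$ and from $y'$ have a common part of mass $c_1>0$, independent of $\delta$. By (2.1), stopping on exit from $B(x,r')$ changes these laws by at most $C\delta$. For a small fixed $\delta$ and real $u$, it follows that
$$\operatorname{osc}_{B(x,\delta r')}u\le(1-c_1/2)\operatorname{osc}_{B(x,r')}u+2K\sqrt{r'}.$$
Now iterate. ∎

By (3.2), one can always take $K=C[u]_{1/2}$. Thus functions in $\mathcal F$ are globally $\gamma$-Hölder. Taking $K=0$ shows that a locally bounded Borel function with the mean value property is continuous. We fix one $\gamma$ that works for $Z$ and for every $Z^A$.

We shall combine Lemma 3.2 with the interior gradient estimate
$$|\nabla u(x)|\le C\Big(\rho(x)^{-1}\operatorname{osc}_{B(x,\rho(x)/4)}u+\rho(x)\sup_{B(x,\rho(x)/4)}|Lu|\Big).\tag{3.3}$$

### 3.2. Localization and smoothness on open faces

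For $\varphi\in C_c^\infty((0,\infty)^{A^c})$, put $M_\varphi u(z)=\int u(z,y)\varphi(y)\,dy$ and $(v\otimes\varphi)(z,y)=v(z)\varphi(y)$.

**Lemma 3.3.**

1. *Let $\chi\in C_c^\infty(\mathbb R^d)$, and let $K$ be a compact neighbourhood of $E\cap\operatorname{supp}\chi$ in $E$. Then $[\chi u]_s\le C(\sup_K|u|+[u]_s)$. For a corner process, $\chi u\in\mathcal F_A$ whenever $u$ is harmonic near $K$.*
2. *The seminorm of $M_\varphi u$ for $Z^A$ satisfies $[M_\varphi u]_s\le C(\|u\|_\infty+[u]_s)$.*
3. *If $v\in\mathcal F_A$, then $v\otimes\varphi\in\mathcal F$.*

*Proof.* (1) Choose $a>0$ with $B(x,a)\subset K$ for all $x\in E\cap\operatorname{supp}\chi$. For such $x$, let $\tau$ be the minimum of $t$ and the exit time from $B(x,a)$. By (2.1),
$$P_t(\chi u)(x)=\chi(x)\mathbb E_xu(Z_\tau)+O\big(\sqrt t\,\sup\nolimits_K|u|\big).$$
For other $x$ only the error term is present. Apply (3.2) with $r=\sqrt t$, or the mean value property.

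(2), (3) By Girsanov's theorem, removing the drift changes $P_t(x,\cdot)$ by $O(\sqrt t)$ in total variation. So assume $\mu=0$.

Drive $Z^A$ by $X_A$, let $Y^A$ be its regulator, and put $\Xi=X_{A^c}+R_{A^cA}Y^A$. Then $\mathbb E\sup_{r\le t}|\Xi_r|\le C\sqrt t$. The process $(Z^A,y+\Xi)$ is the SRBM until $y+\Xi$ leaves the open orthant. For $y$ in a fixed small neighbourhood of $\operatorname{supp}\varphi$, therefore,
$$P_tu(z,y)=\mathbb E_zu(Z_t^A,y+\Xi_t)+O(\sqrt t\,\|u\|_\infty).$$
Integrating against $\varphi$ and using $\|\varphi(\cdot-\Xi_t)-\varphi\|_{L^1}\le C|\Xi_t|$ proves (2). Taking $u=v\otimes\varphi$ proves the bound in (3) for these $y$. For all other $y$ it follows directly from (2.1). ∎

**Lemma 3.4.** *For $h\in C_c^\infty(\mathbb R^d)$, the function $u=G_\lambda h$ is smooth on $E\setminus N$. It satisfies $(\lambda-L)u=h$ there and $D_iu=0$ on $F_i\setminus N$. The same holds locally, with $\lambda=0$ and $h=0$, for harmonic functions of a corner process.*

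*Proof.* In both cases $u$ is continuous and $u(Z_t)-\int_0^t(\lambda u-h)(Z_r)\,dr$ is locally a martingale. The interior assertion is classical.

Near a point of $F_i\setminus N$, the process is invariant under translations parallel to $F_i$. So a mollification $u^\eta$ in those directions has the same martingale property, with $h^\eta$ in place of $h$. Its tangential derivatives are continuous up to $F_i$. The equation expresses
$$\partial_i\Big(Q_{ii}\partial_iu^\eta+2\sum_{j\ne i}Q_{ij}\partial_ju^\eta+\mu_iu^\eta\Big)$$
through $h^\eta$, $u^\eta$ and tangential derivatives. Integrating in $x_i$ and repeating shows that $u^\eta$ is smooth up to $F_i$.

By Itô's formula, $\int D_iu^\eta(Z)\,dY_i$ is a continuous local martingale of finite variation, so it vanishes. From a point of $F_i\setminus N$ the regulator $Y_i$ increases immediately. Hence $D_iu^\eta=0$ on the face. Let $\eta\downarrow0$ using (F5). ∎

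### 3.3. The transfer operator

Fix $A$. Let $\mathbb B$ be the closed unit ball of $E_A$, and let $\tau$ be the time at which $Z^A$ hits the unit sphere. Define
$$Tu(z)=\mathbb E_{z/2}\,u(Z_\tau^A)\qquad\text{on }\ \mathcal X=C(\mathbb B;\mathbb C)/\{\text{constants}\}.$$
By Lemma 3.2, $T$ is compact. Write $u_n(z)=u(2^{-n}z)$ for $z\in\mathbb B$. Scaling and (3.2) give
$$\|u_{n+1}-Tu_n\|_{\mathcal X}\le C2^{-ns}[u]_s.\tag{3.4}$$

Every $w$ in the range of $T$ extends harmonically to $\{|z|<2\}$, and so satisfies $T^nw=w_n$. This applies to all generalized eigenfunctions with nonzero eigenvalue.

**Lemma 3.5.** *Property (L$_A$) holds if and only if the spectral radius of $T$ is at most $1/2$. If it fails, there is a nonzero complex harmonic function $w$ on $E_A$ with $w(0)=0$ and $w(z/2)=\Lambda w(z)$, where $|\Lambda|>1/2$.*

*Proof.* Let $u$ violate (L$_A$) with exponent $s\in[0,1)$. After scaling, $u$ is nonconstant on $\mathbb B$. Since $u=T^n[u(2^n\cdot)]$, the spectral radius is at least $2^{-s}$.

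Conversely, suppose that the spectral radius exceeds $1/2$. By compactness there is an eigenfunction $w$ with eigenvalue $|\Lambda|>1/2$. Normalize it by $w(0)=0$, so that $w(z/2)=\Lambda w(z)$ on $\mathbb B$. This relation extends $w$ harmonically to $E_A$, with growth exponent $-\log_2|\Lambda|<1$. ∎

## 4. Resolvent insertion across the boundary strata

### 4.1. The structure of a BAR tuple

**Lemma 4.1.** *Let $(\pi,\nu)$ be a BAR tuple, and let $|A|\ge2$.*

1. *The measure $\pi$ has a density $q$, and $\int\rho^{\gamma-1}\,d|\pi|<\infty$.*
2. *The density $q$ is smooth on $E\setminus N$, and on $F_i\setminus N$ the measure $\nu_i$ has surface density $(Q_{ii}/R_{ii})q$. Thus the density tuples are exactly those that do not charge $N$.*
3. *One has $R_{AA}(\nu_i|_{S_A})_{i\in A}=0$.*
4. *If the tuple does not charge $N$, then as $r\downarrow0$,*
$$\epsilon_A(r):=\sum_{i\in A}\Big(|\nu_i|\{|x_A|\le r\}+r^{-\gamma}\int_{|x_A|\le r}x_i^{\gamma-1}\,d|\pi|\Big)\longrightarrow0.$$

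*Proof.* (1) Extend the measures by zero to $\mathbb R^d$. As tempered distributions,
$$(1-Q:D^2)\pi=\pi-\operatorname{div}\Big(\mu\pi+\sum_iR_i\nu_i\Big).$$
Put $m=|\pi|+\sum_i|\nu_i|$. Let $g_t$ be the centred Gaussian density with covariance $btI$, for a large fixed $b$. Inverting $1-Q:D^2$ with the heat kernel gives
$$|\pi|\le C\int_0^\infty t^{-1/2}e^{-t/2}\,(g_t*m)\,dt.\tag{4.1}$$
Since $\int|x_i|^{\gamma-1}g_t(x-x')\,dx\le Ct^{(\gamma-1)/2}$ uniformly in $x'$, assertion (1) follows.

(2) In the interior, $q$ is a smooth solution of $L^*q=0$. Near a point of $F_i\setminus N$, mollify $(q,\nu_i)$ tangentially. The mollified pair satisfies the BAR locally. The tangential derivatives of $q^\eta$ are integrable in $x_i$, so integrating the equation in $x_i$, as in Lemma 3.4, shows that $q^\eta$ is smooth up to $F_i$.

Now apply Green's formula. The coefficient of $\partial_if$ on $F_i$ gives $R_{ii}\nu_i^\eta=Q_{ii}q^\eta$. The coefficient of $f$ gives a constant-coefficient first-order boundary condition for $q^\eta$, with normal coefficient $Q_{ii}>0$. Use (F5) and let $\eta\downarrow0$.

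(3) Take $a\in(0,\infty)^A$. Choose $a'\in\mathbb R^A$ orthogonal to $a$ and of the same length for the inner product $\Sigma_{AA}$. Then $Q_{AA}:D_z^2$ annihilates holomorphic functions of $\zeta=(a+\mathrm ia')\cdot z$. For $\varphi\in C_c^\infty((0,\infty)^{A^c})$, test the BAR with
$$f_\varepsilon(z,y)=\varphi(y)\,\frac{\varepsilon\zeta}{\varepsilon+\zeta}.$$
Since $\operatorname{Re}\zeta\ge0$, the functions $\nabla f_\varepsilon$ and $Lf_\varepsilon$ are bounded uniformly for $\varepsilon\le1$. They tend to zero where $z\ne0$. On $S_A$, the gradient tends to $\varphi(y)(a+\mathrm ia',0)$. Since $|\pi|(S_A)=0$, dominated convergence gives
$$a\cdot R_{AA}\Big(\int_{S_A}\varphi\,d\nu_i\Big)_{i\in A}=0.$$
As $a>0$ and $\varphi$ are arbitrary, (3) follows.

(4) The boundary terms tend to zero by hypothesis. By (4.1) and scaling, the $i$th interior term is at most $C\int\Psi(x_A/r)\,dm(x)$, where
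$$\Psi(z')=\int_0^\infty t^{-1/2}\int_{z\in\mathbb R^A,\ |z|\le1}|z_i|^{\gamma-1}g_t^A(z-z')\,dz\,dt$$
and $g_t^A$ is the marginal of $g_t$. The inner integral is at most $C\min(t^{(\gamma-1)/2},t^{-|A|/2})$. Because $|A|\ge2$, the function $\Psi$ is bounded and vanishes at infinity. Finally $m\{x_A=0\}=0$, so dominated convergence applies. ∎

### 4.2. An enlarged class of test functions

Let $\mathcal D$ consist of the compactly supported $u\in\mathcal F$ that are smooth on $E\setminus N$ and satisfy
$$|Lu|\le C\rho^{\gamma-1}\ \text{ in the interior},\qquad|D_iu|\le C\ \text{ on }F_i\setminus N.$$
By Lemma 3.2 and (3.3), such functions also satisfy $|\nabla u|\le C\rho^{\gamma-1}$. Together with Lemma 3.3(1), this shows that $\mathcal D$ is closed under multiplication by smooth functions. Define $\mathcal D_A$ in the same way for $Z^A$.

**Proposition 4.2.** *Assume (L$_A$) for all $A$, and let $(\pi,\nu)$ be a BAR tuple that does not charge $N$. Then*
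$$\Delta(u):=\int Lu\,d\pi+\sum_i\int D_iu\,d\nu_i=0,\qquad u\in\mathcal D.$$

*Proof.* The integrals converge by Lemma 4.1(1). We show by induction on $k$ that $\Delta(u)=0$ when $\operatorname{supp}u$ meets no stratum $S_A$ with $|A|>k$. For $k=1$, the function $u$ is an ordinary BAR test.

Let $k\ge2$. By a partition of unity and the induction hypothesis, we may assume that $u$ has compact support in $E_A\times(0,\infty)^{A^c}$ for one set $A$ with $|A|=k$.

*Step 1: separation of variables.* Let $\varphi\in C_c^\infty((0,\infty)^{A^c})$. Then $M_\varphi u\in\mathcal D_A$. Indeed, membership in $\mathcal F_A$ is Lemma 3.3(2). The bounds on $L_AM_\varphi u$ and $D_i^AM_\varphi u$ follow from those on $Lu$, $\nabla u$ and $D_iu$ after moving the $y$-derivatives onto $\varphi$. Likewise, Lemma 3.3(3) and the product rule give $v\otimes\varphi\in\mathcal D$ for $v\in\mathcal D_A$.

Let $\kappa$ be a mollifier in $y$ of small radius $\eta$. Convolving twice gives
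$$u^\eta:=u*\kappa*\kappa=\int\big(M_{\kappa(y'-\cdot)}u\big)\otimes\kappa(\cdot-y')\,dy'.$$
We have $Lu^\eta\to Lu$ in the interior and $D_iu^\eta\to D_iu$ on $F_i\setminus N$, with bounds $C\rho^{\gamma-1}$ and $C$. Hence $\Delta(u^\eta)\to\Delta(u)$. By Fubini's theorem, it suffices to show for each fixed $\varphi$ that
$$\Phi(v):=\Delta(v\otimes\varphi)=0,\qquad v\in\mathcal D_A.$$

The BAR gives $\Phi(v)=0$ for smooth $v$. The induction hypothesis gives $\Phi(v)=0$ if $v$ vanishes near the origin. So $\Phi(v)$ depends only on the germ of $v$ at the origin, modulo constants. We extend $\Phi$ complex linearly.

If $w$ is harmonic on $\{|z|<2\}$, a cutoff of $w$ belongs to $\mathcal D_A$, by Lemmas 3.2–3.4 and (3.3). Thus $\Phi(w)$ is defined.

*Step 2: an estimate at one scale.* For $v\in\mathcal D_A$, for such $w$, and for $n\ge0$, we claim that
$$|\Phi(v-w)|\le C\epsilon_A(2^{-n})\big(K_v+2^n\|(v-w)_n\|_{\mathcal X}\big).\tag{4.2}$$
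Here $K_v=[v]_1+\sup\rho_A^{1-\gamma}|L_Av|+\sum_i\sup_{F_i}|D_i^Av|$, and $C$ does not depend on $v,w,n$.

Let $b$ be the last factor in (4.2). Put $r=2^{-n}$ and
$$f(z)=r^{-1}\big((v-w)(rz)-(v-w)(0)\big).$$
On $\mathbb B$ we have $|f|\le2b$ and $|L_Af|\le Cb\rho_A^{\gamma-1}$, and $|D_i^Af|\le b$ on the faces. By (3.2) with $s=1$ and harmonicity of $w$, Lemma 3.2 applies to $f$ inside $\mathbb B$ with $K=C[v]_1$. Then (3.3) gives $|\nabla f|\le Cb\rho_A^{\gamma-1}$ on $\frac12\mathbb B$.

Choose a smooth $\chi$ supported in $\frac12\mathbb B$ and equal to one near $0$. The function $\tilde v(z)=r(\chi f)(z/r)$ has the same germ as $v-w$, up to a constant. It is supported in $\{|z|\le r\}$, and
$$|L(\tilde v\otimes\varphi)|\le Cb\,r^{-\gamma}\sum_{i\in A}z_i^{\gamma-1},\qquad|D_i(\tilde v\otimes\varphi)|\le Cb\ \text{ on }F_i\setminus N.$$
This proves (4.2).

*Step 3: the critical eigenvalues.* By Lemma 3.5, the compact operator $S=2T$ has spectral radius at most one. So $\mathcal X=V\oplus V'$, with both subspaces invariant. The space $V$ is finite dimensional and carries the eigenvalues of modulus one, while $S|_{V'}$ has spectral radius below one. Every $w\in V$ is harmonic and satisfies $2^nw_n=S^nw$.

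Apply (4.2) to $v=0$ and $S^{-n}w$. Lemma 4.1(4) gives
$$|\Phi(S^{-n}w)|\le C\epsilon_A(2^{-n})\|w\|_{\mathcal X}\longrightarrow0,\qquad w\in V.$$
Choose a basis of $V$ in which $S^{-1}$ is upper triangular. If $e$ were the first basis vector with $\Phi(e)\ne0$, then $|\Phi(S^{-n}e)|=|\Phi(e)|$ for all $n$, a contradiction. Hence $\Phi=0$ on $V$.

*Step 4: general $v$.* Put $a_n=2^nv_n$. By (3.4), the sequence $a_{n+1}-Sa_n$ is bounded. Therefore the $V'$-components of $a_n$ are bounded.

Choose $w^{(n)}\in V$ so that $S^nw^{(n)}$ is the $V$-component of $a_n$. Step 3 and (4.2) give
$$|\Phi(v)|=|\Phi(v-w^{(n)})|\le C_v\,\epsilon_A(2^{-n})\longrightarrow0.\qquad∎$$

*Proof of Proposition 2.5.* Let $u=G_\lambda h\in\mathcal F$. By Lemma 3.4 and (3.3), $Lu=\lambda u-h$, $D_iu=0$ on $F_i\setminus N$, and $|\nabla u|\le C\rho^{\gamma-1}$. Take $\chi\in C_c^\infty(\mathbb R^d)$ equal to one near $0$. Apply Proposition 4.2 to $\chi(\cdot/M)u$ and let $M\to\infty$. Lemma 4.1(1) justifies the limit, which is (RI). ∎

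## 5. From the resolvent identity to signed BAR uniqueness

*Proof of Proposition 2.6.* The identification of the interior measure follows [3, 17]. By (RI), the bounded continuous function $t\mapsto\pi(P_th)-\pi(h)$ has zero Laplace transform. Hence $\pi P_t=\pi$.

The measure $\alpha=\pi-\pi(E)\pi_0$ is then invariant and has mass zero. We have $|\alpha|\le|\alpha|P_t$ with equal total masses, so $|\alpha|$ is invariant, and so are $\alpha^+$ and $\alpha^-$. If they were nonzero, Lemma 3.1 would make both dominate a multiple of Lebesgue measure on one interior ball. They are mutually singular, so $\alpha=0$.

Now apply Lemma 4.1(2) to $(\pi,\nu)-\pi(E)(\pi_0,\nu^0)$. Its boundary measures vanish off $N$, and they do not charge $N$. ∎

*Proof of sufficiency in Theorem 2.1.* A density tuple does not charge $N$. If all principal blocks are nonsingular, no BAR tuple charges $N$, by Lemma 4.1(3). In both cases Propositions 2.5 and 2.6 apply. ∎

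## 6. Failure of uniqueness

In this section a stationary distribution $\pi_0$ exists. No rate of convergence to it is assumed.

### 6.1. An oscillation bound

**Lemma 6.1.** *For every compact $K\subset E$ and every bounded Borel $u$, one has $\operatorname{osc}_Ku\le C_K[u]_{1/2}$.*

*Proof.* We use the splitting method [18]. Let $K\subset B(0,M)$ and $K'=B(0,M+1)$. By Lemma 3.1, $\pi_0(K')>0$ and $P_1(x,\cdot)\ge\kappa m$ for $x\in K'$. Here $\kappa>0$, and $m$ is the probability measure proportional to $\rho^p\,dy$ on $K'$.

The kernel $H(x,\cdot)=P_1(x,\cdot)-\kappa\mathbf 1_{K'}(x)m$ is nonnegative. Iterating $\pi_0=\pi_0H+\kappa\pi_0(K')m$ gives $\sum_nmH^n1<\infty$.

Subtract a constant so that $m(u)=0$. Then $P_1u=Hu$, so $|u|\le[u]_{1/2}+H|u|$. Iterating and integrating against $m$ yields
$$m(|u|)\le C[u]_{1/2}.$$

To pass to a supremum, put $\delta(x)=\min(1,M+1-|x|)$ and $U=\sup_{K'}\delta^{d+p}|u|$. Apply Lemma 3.2 with $r=\delta(x)/2$, and average over $B(x,\theta r)$ with respect to $m$. This ball has $m$-measure at least $c_1(\theta r)^{d+p}$. We obtain
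$$U\le C\theta^\gamma U+C_\theta[u]_{1/2}.$$
Choose $\theta$ small and absorb the first term. ∎

### 6.2. Representing a functional by a tuple

**Lemma 6.2.** *Let $\frac12\le s<1$, and let $\mathfrak c$ be a nonzero real linear functional on $\mathcal F$ with $|\mathfrak c(u)|\le C[u]_s$. There are finite signed measures $\pi$ on $E$ and $\nu_i$ on $F_i\setminus N$ such that*
$$\pi(Lf)+\sum_i\nu_i(D_if)=\mathfrak c(f),\qquad f\in C_c^2(E),\tag{6.1}$$
$$\pi(P_\varepsilon u-u)=\varepsilon\,\mathfrak c(\bar u_\varepsilon),\qquad u\in\mathcal F,\ \varepsilon>0.\tag{6.2}$$
*Moreover, $\pi$ is not invariant.*

*Proof.* The map $u\mapsto t^{-s/2}(P_tu-u)(x)$ sends $\mathcal F$ into $C_0((0,1]\times E)$, and the image of $u$ has norm $[u]_s$. By the Hahn–Banach and Riesz theorems, there is a finite signed measure $m$ with
$$\mathfrak c(u)=\int t^{-s/2}(P_tu-u)(x)\,m(dt,dx).$$
Define
$$\pi(g)=\int t^{-s/2}\,\mathbb E_x\Big[\int_0^tg(Z_r)\,dr\Big]\,m(dt,dx),$$
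$$\nu_i(g)=\int t^{-s/2}\,\mathbb E_x\Big[\int_0^tg(Z_r)\,dY_i(r)\Big]\,m(dt,dx).$$
These measures are finite by (2.1), and $|\nu_i|(N)=0$ by (F3). Itô's formula gives (6.1). The identity $\int_0^tP_r(P_\varepsilon u-u)\,dr=\varepsilon(P_t\bar u_\varepsilon-\bar u_\varepsilon)$ gives (6.2).

Finally, for $t,\varepsilon\le1$,
$$\|(P_t-I)(\bar u_\varepsilon-u)\|_\infty\le2[u]_1\min(\sqrt t,\sqrt\varepsilon),$$
so $[\bar u_\varepsilon-u]_s\to0$. If $\mathfrak c(u)\ne0$, the right side of (6.2) is therefore nonzero for small $\varepsilon$. ∎

### 6.3. The two obstructions

**Proposition 6.3.** *If (L$_A$) fails for some $A$, there is a functional as in Lemma 6.2 that vanishes on all Lipschitz functions in $\mathcal F$.*

*Proof.* By Lemma 3.5, $T$ has an eigenvalue $\Lambda$ with $|\Lambda|>1/2$. Choose $0\ne\alpha\in\mathcal X^*$ with $\alpha\circ T=\Lambda\alpha$. The functional $\alpha$ vanishes on the spectral subspace complementary to $\Lambda$. Hence $\alpha(w)\ne0$ for some generalized eigenfunction $w$ of $\Lambda$.

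Fix $s\in(\frac12,1)$ with $2^s|\Lambda|>1$. By (3.4), the limit
$$\mathfrak c_A(v)=\lim_{n\to\infty}\Lambda^{-n}\alpha(v_n),\qquad v\in\mathcal F_A,$$
exists, and $|\mathfrak c_A(v)|\le C(\|v\|_\infty+[v]_s)$. It depends only on the germ of $v$ at $0$, modulo constants. It vanishes for Lipschitz $v$, since then $\|v_n\|_{\mathcal X}=O(2^{-n})$.

Choose a real $\varphi\in C_c^\infty((0,\infty)^{A^c})$ with $\int\varphi^2=1$, and put $\mathfrak c(u)=\mathfrak c_A(M_\varphi u)$. This vanishes on Lipschitz functions. If $\chi\in C_c^\infty(\mathbb R^d)$ equals one near $\{0\}\times\operatorname{supp}\varphi$, then $\mathfrak c(u)=\mathfrak c(\chi(u-u(0)))$. Lemmas 3.3 and 6.1 give, for a large ball $K$,
$$|\mathfrak c(u)|\le C(\operatorname{osc}_Ku+[u]_s)\le C[u]_s.$$

Let $\chi_0$ be a smooth cutoff in $\{|z|<2\}$ equal to one on $\mathbb B$. By Lemma 3.3, $u_*=(\chi_0w)\otimes\varphi$ belongs to the complexification of $\mathcal F$. Since $w_n=T^nw$, we have $\mathfrak c(u_*)=\alpha(w)\ne0$. So the real or the imaginary part of $\mathfrak c$ has the required properties. ∎

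*Proof of necessity in Theorem 2.1.* Suppose that some (L$_A$) fails. Proposition 6.3 and Lemma 6.2 give a BAR tuple that does not charge $N$ and whose interior measure is not invariant. By Lemma 4.1(2), it is a density tuple.

Suppose instead that $R_{AA}a=0$ for some $a\ne0$. We use the gauge of Lu and Zhu [17, Section 6.1]. The full matrix $R$ is nonsingular: if $\ell^TR=0$ with $\ell\ne0$, then $\ell\cdot Z$ is a Brownian motion with drift, which has no stationary law. Hence $A\ne J$ and $b=R_{A^cA}a\ne0$.

Choose $\varphi\in C_c^\infty((0,\infty)^{A^c})$ with $b\cdot\nabla\varphi\not\equiv0$. Let $\zeta_i=a_i\varphi(y)\,dy$ on $S_A$ for $i\in A$, and $\zeta_i=0$ otherwise. Integration by parts gives
$$\sum_i\zeta_i(D_if)=-\mathfrak c(f),\qquad\mathfrak c(u):=\int u(0,y)\,b\cdot\nabla\varphi(y)\,dy.$$
This functional is nonzero and kills constants. By Lemma 6.1, $|\mathfrak c(u)|\le C[u]_{1/2}$. Adding $\zeta$ to the boundary measures of Lemma 6.2 gives a BAR tuple whose interior measure is not invariant.

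In either case, subtract $\pi(E)(\pi_0,\nu^0)$ to obtain a tuple whose interior measure is nonzero and has mass zero. Adding a large multiple of it to $(\pi_0,\nu^0)$ gives a sign-changing interior measure of mass one. ∎

## 7. Checkable classes and a three-dimensional family

Several arguments below hold pathwise for every solution of the reflection equations. In those arguments we place the processes on one space, with the same driving noise.

### 7.1. Lipschitz reflection

*Proof of Corollary 2.2(2) and (3).* In both cases all principal blocks are nonsingular. We claim that two solutions with the same $X$ satisfy $|Z_t-Z_t'|\le C|x-x'|$.

In case (2) this is the contraction argument of [11]; see also [7]. Normalize $R=I+V$ with zero diagonal in $V$. The one-dimensional Skorokhod formula gives, componentwise,
$$\sup_{[0,t]}|Y-Y'|\le|x-x'|+|V|\sup_{[0,t]}|Y-Y'|,$$
and $(I-|V|)^{-1}\ge0$. In case (3), the differential of $(Z-Z')^TR^{-1}(Z-Z')$ is $2(Z-Z')\cdot d(Y-Y')\le0$.

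Thus $\bar u_\varepsilon$ is Lipschitz for $u\in C_c^\infty(\mathbb R^d)$. If some (L$_A$) failed, Proposition 6.3 and (6.2) would make the measure $\pi$ of Lemma 6.2 invariant, which it is not. Theorem 2.1(2) applies. ∎

### 7.2. Corners of dimension at most two

For $|A|=1$, Lemma 3.4 gives $u''=0$ and $u'(0)=0$, so (L$_A$) holds.

**Proposition 7.1.** *For $|A|=2$, property (L$_A$) holds if and only if $\det R_{AA}\ge0$.*

*Proof.* An orientation-preserving linear map makes the covariance the identity and the state space a wedge $\{\zeta=re^{\mathrm i\theta}:0\le\theta\le\xi\}$, with $\xi<\pi$. The reflection directions have arguments $\beta_1\in(0,\pi)$ on $\theta=0$ and $\beta_2\in(\xi-\pi,\xi)$ on $\theta=\xi$.

Put $\beta=\beta_1-\beta_2>-\xi$. A positive combination of the two directions points into the wedge, so $\beta<\pi$. The determinant of $R_{AA}$ has the sign of $\sin\beta$, and hence of $\beta$.

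The functions
$$u_k=r^{a_k}\sin(\beta_1-a_k\theta),\qquad a_k=1+(\beta+k\pi)/\xi,\quad k\in\mathbb Z,$$
satisfy the Laplace equation and both boundary conditions away from the vertex. For $k=-1$, the angle $\beta_1-a_{-1}\theta$ runs from $\beta_1$ to $\beta_2-\xi+\pi$ and stays in $(0,\pi)$. Thus $u_{-1}$ is positive and comparable to $r^{a_{-1}}$; it is the function used in [21].

Suppose $\beta<0$. Then $0<a_0<1$ and $a_{-1}<0$. The positive local martingale $u_{-1}(Z^A)$ shows that the vertex is not reached from other points. By (3.1), the process started at the vertex leaves it at once. So the continuous function $u_0$ is harmonic on the whole wedge, and (L$_A$) fails.

Suppose $\beta\ge0$, and let $u$ be real and harmonic with growth exponent $s\in[0,1)$. Put $F=\partial_1u-\mathrm i\partial_2u$. Lemmas 3.2 and 3.4, (F5) and scaling give $F=O(r^{\gamma-1})$ at the vertex and $F=O(r^{s-1})$ at infinity.

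The holomorphic function $F/(\mathrm ie^{-\mathrm i\beta_1}\zeta^{a_0-1})$ is real on both sides of the wedge. Schwarz reflection in the variable $\zeta^{\pi/\xi}$ gives a Laurent expansion
$$F=\mathrm ie^{-\mathrm i\beta_1}\sum_kb_k\zeta^{a_k-1},\qquad b_k\in\mathbb R.$$
The bounds on $F$ force $b_k=0$ unless $0<a_k<1$. Since $a_0\ge1$ and $a_{-2}<0$, either $u$ is constant, or $a_{-1}>0$ and $u=u(0)+bu_{-1}$. In the latter case the mean value property at the vertex gives $b=0$. ∎

*Proof of Corollary 2.2(1).* It remains to see that $\det R>0$ when $d=2$. This is known under positive recurrence [9], and we include a short argument under our hypothesis.

Otherwise, normalize $R_{ii}=1$. Then $R_{12}R_{21}\ge1$, and both entries are positive because $R$ is completely-$\mathcal S$. By cutoffs, the stationary BAR holds for $C^2$ functions with bounded first and second derivatives. Linear functions give $\mu=-Rm$, where $m_i=\nu_i^0(F_i)$.

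So $\ell=x_2-R_{21}x_1$ satisfies $L\ell=(R_{12}R_{21}-1)m_2\ge0$. Also $D_1\ell=0$, and $\ell\le0$ on $F_2$. Take a smooth convex $\psi\not\equiv0$ that vanishes on $(-\infty,0]$ and has bounded first and second derivatives. Then $f=\psi(\ell)$ has no boundary terms, while $Lf\ge0$, with strict inequality on an open set. By Lemma 3.1, $\pi_0$ charges this set, which contradicts the BAR. ∎

*Proof of Corollary 2.3.* The first assertion follows from Proposition 7.1 and Theorem 2.1. The matrix (2.2) is nonnegative with positive diagonal, hence completely-$\mathcal S$. Its leading minor of order two is $-1$.

We check (F4). Fluid paths $(z,y)$ are Lipschitz by (F2), and $\dot y_2\le2$ almost everywhere. While $z_3>0$ we have $\dot z_3=-3+\dot y_2\le-1$, so $z_3$ reaches zero and stays there. From then on $\dot y_2+\dot y_3=3$ and $\dot z_1=-1+\dot y_1$, so the same happens to $z_1$. After that $\dot y_1=1$ and $\dot z_2=-1+\dot y_2$, so it happens to $z_2$ as well. ∎

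### 7.3. The cyclic matrix with identity covariance

From now on $R$ is the matrix (2.3), and indices are taken modulo $3$. Its proper principal minors equal $1$ and its determinant is $1+c^3$. By Section 7.2, only (L$_J$) has to be decided.

**Proposition 7.2.** *If $\Sigma=I$ and $c$ is large, then (L$_J$) fails.*

The reason is that the driftless process visits the faces in cyclic order, and its size grows by a factor of order $c$ at each change of face. It therefore remembers the phase of $\log|Z|$ over many scales.

*Proof.* The driftless process satisfies
$$Z_i=x_i+W_i+Y_i+cY_{i-1},\qquad Y_i(t)=\sup_{r\le t}\big(-x_i-W_i(r)-cY_{i-1}(r)\big)^+,\tag{7.1}$$
with $W$ a standard Brownian motion. Since $R\ge0$, Itô's formula shows that $1/|Z|$ is a supermartingale. Hence
$$\mathbb P_x\big(\inf\nolimits_t|Z_t|\le\varepsilon|x|\big)\le\varepsilon,\qquad x\ne0.\tag{7.2}$$
Put
$$\Gamma_j=\{x\in F_j\setminus\{0\}:\tfrac12x_{j+2}\le x_{j+1}\le2x_{j+2}\},\qquad\Gamma=\Gamma_1\cup\Gamma_2\cup\Gamma_3,$$
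and let $\sigma_j$ be the entrance time of $\Gamma\setminus\Gamma_j$.

*Step 1: one change of face.* Let $c\to\infty$, with starting points $x\in F_1$ such that $(x_3,x_2/c)\to(a,b)$ and $a+b=1$. Define
$$M_1(t)=\sup_{r\le t}(-W_1(r)),\qquad M_3(t)=\sup_{r\le t}(-a-W_3(r))^+,$$
and let $\tau$ be the first zero of $a+W_3$. We claim that, locally uniformly in probability,
$$Z_1/c\to M_3,\qquad Y_3\to M_3,\qquad Z_2/c\to b+M_1(\cdot\wedge\tau).\tag{7.3}$$

Fix a horizon $t_0$. First,
$$e_c:=c\sup_{r\le t_0}\big(-W_2(r)-cM_1(r)\big)^+\longrightarrow0\quad\text{in probability}.$$
Indeed, the times $r\le c^{-3}$ contribute a term of order $c^{-1/2}$. The remaining times are covered by $O(\log c)$ intervals $[t,2t]$. For each of these, independence gives $\mathbb P(\sup_{r\le2t}|W_2(r)|\ge cM_1(t))\le C/c$.

Let $\tau_c$ be the first zero of $Z_3$. Up to time $\tau_c\wedge t_0$, (7.1) gives $Y_3=0$, $Y_1=M_1$ and $cY_2\le e_c$. Since $a+W_3$ becomes negative immediately after $\tau$, it follows that $\tau_c\to\tau$.

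The variable $\ell=b+M_1(\tau)$ is almost surely positive. After $\tau_c$ we have $x_2+cY_1\ge c(\ell+o(1))$, so with probability tending to one $Y_2$ does not increase again before $t_0$. Therefore $cY_2\to0$, and (7.1) gives $Y_3\to M_3$. Since $M_3>0$ after $\tau$, it also gives $Y_1\to M_1(\cdot\wedge\tau)$. This proves (7.3).

When $Y_3$ first reaches $\ell$, we have $Z_3=0$ and $Z_1/Z_2\to1$. So the entrance times of $\Gamma_3$ are tight, and so are the suprema of $|Z|/c$ up to those times.

*Step 2: the change of scale.* Put
$$\Theta=\frac{\log(|Z_{\sigma_1}|/|x|)}{\log c}.$$
For $x=(0,x_2,1)\in\Gamma_1$ we have $Z_2\ge\frac12-e_c/c$ up to time $\tau_c\wedge t_0$. Hence $\sigma_1\ge\tau_c$ with probability tending to one. Step 1 applies along arbitrary sequences of such points, so by scaling
$$\Theta\to1\ \text{ in probability, uniformly in }x\in\Gamma_1.\tag{7.4}$$

Step 1 also shows the following for large $c$, by scaling, cyclic symmetry and passage to subsequences. From any $x\in F_j\setminus\{0\}$, the process enters $\Gamma_{j-1}$ before $|Z|$ exceeds $c^2|x|$ with probability at least $1/2$. From an interior point it reaches $\partial E$ under the same constraint with probability at least $1/2$.

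Three such stages suffice to visit two different sets $\Gamma_j$. Thus $\sigma_1<\infty$ almost surely, and for all $x\ne0$,
$$\mathbb P_x\Big(\sup_{t\le\sigma_1}|Z_t|>c^{6k}|x|\Big)\le(7/8)^k.$$
Together with (7.2) and $6/50<\log(8/7)$, this gives
$$\sup_{x\ne0}\mathbb E_xe^{|\Theta|/50}\le C,\quad\text{uniformly for large }c.\tag{7.5}$$

*Step 3: an eigenfunction.* Let $\mathcal I=\Gamma_1\cap\{|x|=1\}$. For $x\in\Gamma$, let $\hat x\in\mathcal I$ be obtained by normalizing and cyclically permuting the coordinates. On bounded Borel functions on $\mathcal I$, define
$$K_\zeta f(x)=\mathbb E_x\big[e^{\zeta\Theta}f(\hat Z_{\sigma_1})\big].$$
By (7.5), $K_\zeta$ is holomorphic near the disc $D=\{|\zeta-2\pi\mathrm i|\le1/100\}$. By (7.4) and (7.5), $\|e^{-\zeta}K_\zeta-K_0\|\to0$ uniformly on $D$.

The Markov operator $K_0$ contracts oscillations by a factor $1-p_0$, with $p_0>0$ independent of $c$. To see this, start two processes at $(0,x_2,1)$ and $(0,x_2',1)$, where $\frac12\le x_2\le x_2'\le2$. Use the same $W_1$ and $W_3$, and use $W_2$ for the first process and $-W_2$ for the second until they meet. Before it hits $F_2\cup F_3$, the first process equals
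$$(W_1+M_1,\ x_2+W_2+cM_1,\ 1+W_3),$$
and similarly for the second. Suppose $W_2$ reaches $3/4$ before it reaches $-1/4$ and before $W_3$ reaches $-1$. Then the processes meet before either hits $F_2\cup F_3$. This event has a fixed probability $p_0>0$.

Hence $1$ is a simple isolated eigenvalue of $K_0$. The resolvent of $K_0$ is bounded on each circle about $1$ of radius less than $p_0$, uniformly in $c$. By analytic perturbation theory [14, Chapter VII], $e^{-\zeta}K_\zeta$ has an eigenvalue $\Lambda_c(\zeta)$ that is holomorphic in $\zeta$ and tends to $1$ uniformly on $D$.

For large $c$, Rouché's theorem gives $\zeta\in D$ with $e^\zeta\Lambda_c(\zeta)=1$. Thus $K_\zeta f=f$ for some $f\ne0$.

*Step 4: a harmonic function.* Put $s=\zeta/\log c$, so that $0<|s|\le\frac12$ for large $c$. Extend $f$ to $\Gamma$ by $f(x)=|x|^sf(\hat x)$. Scaling and symmetry give $f(x)=\mathbb E_xf(Z_{\sigma_j})$ for $x\in\Gamma_j$.

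By the strong Markov property at the entrance time of $\Gamma$, the function
$$u(x)=\mathbb E_xf(Z_{\sigma_j}),\qquad x\ne0,$$
does not depend on $j$. It equals $f$ on $\Gamma$ and is homogeneous of degree $s$. By (7.5), $|u(x)|\le C|x|^{\operatorname{Re}s}$.

For each $j$, the function $u$ has the mean value property off $\{0\}\cup(\Gamma\setminus\Gamma_j)$. These three open sets cover $E\setminus\{0\}$, so $u$ is harmonic there.

By (7.2), $(\inf_t|Z_t|)^{-1/2}$ is integrable. Hence $u(x)=\mathbb E_xu(Z_{\tau_r})$ for $0<|x|<r$, where $\tau_r$ is the hitting time of the sphere of radius $r$. By Lemma 3.2, the right side is harmonic in the whole open ball. So $u$ extends harmonically to $E$. It is nonconstant because $s\ne0$, and $|u(x)|\le C(1+|x|)^{1/2}$. ∎

### 7.4. The cyclic matrix with a stretched covariance

Fix $c\ge1$ and let $v$ be as in (2.3). Constants may now depend on $c$.

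**Lemma 7.3.** *Let $Z=x+w+bv+RY$ solve the reflection equations. Here $x\in E$, $w$ is a continuous path with $w(0)=0$, and $b$ is a continuous scalar path with $b(0)\ge0$. Put*
$$a(t)=\sup_{r\le t}(-b(r))^+,\qquad z=Z-(a+b)v,\qquad\omega=\max_i\operatorname{osc}_{[0,t]}w_i.$$
*Then $|z(t)|\le C(|x|+\omega)$. If $a(t)\ge C|x|$, then $|z(t)|\le C\omega$.*

*Proof.* We have $z=x+w-av+RY$ and $z\le Z$. In particular, $Y_i$ increases only when $z_i\le0$.

Moreover $z_i\ge-\omega$ on $[0,t]$. This is clear while $a=0$. Otherwise, compare with the last time at which $a+b=0$. At that time $z=Z\ge0$, and $a$ has been constant since.

Let $\delta$ denote the increment over a subinterval of $[0,t]$. Evaluating $z_i$ at the last increase of $Y_i$ in that interval gives
$$\delta Y_i\le v_i\,\delta a+2\omega.$$
For $i=2,3$, the number $k_i=v_i-cv_{i-1}$ is positive. On an interval where $z_i>0$, it follows that $\delta z_i\le-k_i\,\delta a+C\omega$. Therefore
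$$-\omega\le z_i(r)\le(x_i-k_ia(r))^++C\omega,\qquad i=2,3,\quad r\le t.\tag{7.6}$$

For the linear form $\ell(z)=z_1+c^2z_2-cz_3$, direct calculation gives
$$\ell(z)=\ell(x)+\ell(w)-\tfrac12a+(1+c^3)Y_1.$$
If $Y_1(t)=0$, then $\ell(z(t))\le\ell(x)-\frac12a(t)+C\omega$. Otherwise, let $r$ be the last time of increase of $Y_1$ in $[0,t]$. Then $z_1(r)\le0$, and (7.6) gives
$$\ell(z(t))\le c^2(x_2-k_2a(r))^+-\tfrac12(a(t)-a(r))+C\omega.$$
In both cases $\ell(z(t))\le C(|x|+\omega)$, and $\ell(z(t))\le C\omega$ once $a(t)\ge C|x|$. Combine this with (7.6) and $z_1\ge-\omega$. ∎

**Proposition 7.4.** *If $\Sigma=I+n^2vv^T$ and $n$ is large, then (L$_J$) holds.*

*Proof.* Write the driftless noise as $X=W+nBv$, where $B$ is a scalar Brownian motion independent of $W$. Represent a point $h+nyv$, with $h\perp v$, by the coordinates $\xi=(h,y)$. In these coordinates $E$ becomes a cone $E_n\subset\{y\ge0\}$. The interiors of the $E_n$ increase to $\{y>0\}$, and the covariance tends to the identity.

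*Step 1: the limit from a boundary point.* Start from $\xi_n\in E_n$ with $\xi_n\to(h,0)$. In the original coordinates this point is $x_n+\kappa_nv$, with $x_n\in E$ bounded and $0\le\kappa_n=o(n)$.

Let $g\in(0,1)$ be the time at which $B$ attains its minimum on $[0,1]$. For $0<\eta<1$, let $t_\eta$ be the first time $B$ reaches $(1-\eta)B_g$. Then $t_\eta\uparrow g$ as $\eta\downarrow0$.

Lemma 7.3 with $b=\kappa_n+nB$ shows that $Z(t_\eta)$ stays bounded as $n\to\infty$. A second application, starting at time $t_\eta$, gives
$$\limsup_n|Z(g)|\le C\operatorname{osc}_{[t_\eta,g]}W.$$
Hence $Z(g)\to0$ almost surely. Since $R\ge0$, we also have
$$Y_i(1)-Y_i(g)\le\sup_{g\le r\le1}\big(W_i(g)-W_i(r)-nv_i(B_r-B_g)\big)^+\longrightarrow0.$$

Let $W^\perp$ be the projection of $W$ onto $v^\perp$. In the new coordinates, $Z(1)$ therefore converges to
$$\xi_*=\big(W^\perp(1)-W^\perp(g),\ B_1-B_g\big)\in\{y>0\}.$$
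The limit does not depend on $h$. By Lemma 7.3, the new coordinates of $Z(1)$ are dominated by $C(1+\sup_{[0,1]}|W|+\sup_{[0,1]}|B|)$.

*Step 2: compactness.* Suppose (L$_J$) fails along a sequence $n\to\infty$. Let $u^{(n)}$ be the functions given by Lemma 3.5, normalized so that the maximum of $|u^{(n)}|$ on $E_n\cap\{|\xi|\le1\}$ is one. Then $u^{(n)}(0)=0$ and $|u^{(n)}(\xi)|\le1+2|\xi|$.

By interior estimates, a subsequence converges locally uniformly on $\{y>0\}$ to a solution $u$ of the Laplace equation. Whenever $\xi_n\to(h,0)$, Step 1 and dominated convergence give
$$u^{(n)}(\xi_n)=\mathbb E_{\xi_n}u^{(n)}(Z(1))\longrightarrow\mathbb Eu(\xi_*).$$
Taking $\xi_n=0$ shows that $\mathbb Eu(\xi_*)=0$.

Two consequences follow. By a diagonal choice of $\xi_n$, the function $u$ tends to zero at every point of $\{y=0\}$. Also, the points where the normalizing maxima are attained stay away from $\{y=0\}$, so $u\not\equiv0$.

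Odd reflection and the classical Liouville theorem now give $u=ky$ with $k\ne0$. Then $\mathbb Eu(\xi_*)=k\,\mathbb E(B_1-B_g)\ne0$, a contradiction. ∎

*Proof of Theorem 2.4.* Lemma 7.3 with $w=0$ and $b(t)=-t$ shows that all fluid paths for $\mu=-v$ are eventually zero. By (F4), a stationary distribution exists for every $\Sigma$. Now apply Theorem 2.1 with Propositions 7.1, 7.2 and 7.4. ∎

**Remark 7.5.** By Theorem 2.1 and Proposition 7.1, uniqueness among finite signed measures forces all principal minors to be nonzero and those of order two to be positive. We do not know whether it forces the larger principal minors to be positive.
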